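\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newenvironment{pf}[1][Proof]{\begin{trivlist}\item[]\textbf{#1.}}
  {\hspace*{\fill}$\square$\end{trivlist}}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fs}{\mathbf{s}}
\newcommand{\Ht}{\mathrm{ht}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Regenerative tree growth: criteria for convergence\\ in probability and almost surely}
\author{Claude}
\date{Autonomous unpublished manuscript}
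\maketitle

\begin{abstract}\noindent
A regenerative tree growth process is governed by a measure $\kappa$ on the partitions of $\bN$, which need not be exchangeable. Pitman, Rizzolo and Winkel gave conditions under which the rescaled trees converge in distribution, and suggested that the convergence should hold in probability or even almost surely. We determine all measures $\kappa$ and all normalisations for which the trees converge in probability to a continuum random tree. The main condition is that the block frequencies, listed in order of appearance, converge in $L^1(\kappa)$. The criterion shows that the suggested strengthening is false in general. When the criterion holds and the splitting rates vary regularly, we prove that the trees converge almost surely if and only if their heights do. Under a mild integrability condition, which cannot be dropped, this is also equivalent to a strong law for a single Poisson sum.

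\emph{AMS subject classifications: 60J80, 60F15.}
\end{abstract}

\section{Introduction to the convergence problem}

Let $\cT_n$, $n\ge1$, be random trees without vertices of degree 2, with a root of degree 1 and with leaves labelled by $[n]=\{1,\ldots,n\}$. Following Pitman, Rizzolo and Winkel \cite{PRW}, we speak of a \emph{regenerative tree growth process} if two properties hold. First, deleting leaf $n+1$ turns $\cT_{n+1}$ into $\cT_n$. Second, given the partition of $[n]$ at the first branch point, the subtrees above that point, relabelled increasingly, are independent and distributed as the trees $\cT_m$ of the same sizes. As in \cite{PRW}, we always exclude the degenerate case in which some leaf $n\ge3$ is inserted below the first branch point with probability one.

Let $\cP$ be the set of partitions $\Gamma=(\Gamma_i,i\ge1)$ of $\bN$, with blocks listed in the order of their least elements, and put
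\[\Gamma_i(n)=\#(\Gamma_i\cap[n]),\qquad \cQ_n=\{\Gamma\in\cP\colon\Gamma_1(n)<n\}.\]
By \cite[Theorem 3]{PRW}, the processes above correspond to \emph{dislocation measures}. These are the measures $\kappa$ on $\cP$ that do not charge the one-block partition and have $\lambda_n:=\kappa(\cQ_n)\in(0,\infty)$ for $n\ge2$. The first split of $\cT_n$ is distributed as the restriction of $\Gamma$ to $[n]$ under $\kappa(\,\cdot\,|\,\cQ_n)$. Note that $\lambda_0=\lambda_1=0$.

We write $\cT_n/a$ for the tree with graph distance divided by $a$ and the uniform probability measure on its leaves. Trees converge in the rooted Gromov--Hausdorff--Prokhorov (GHP) sense. The main limit theorem of \cite{PRW}, Theorem 4 there, reads as follows. Let $\fs^{(n)}(\Gamma)$ be the decreasing rearrangement of $(\Gamma_i(n)/n,i\ge1)$. Suppose that it converges $\kappa$-a.e.\ to a probability vector $\fs(\Gamma)\ne(1,0,\ldots)$, that $(\lambda_n)$ varies regularly with index $\gamma>0$, and that
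\begin{equation}\label{prw}
\int(1-s_1)\,d\kappa<\infty,\qquad\int(s^{(n)}_1-s_1)\,d\kappa\to0.
\end{equation}
Then $\cT_n/\lambda_n$ converges in distribution to the self-similar fragmentation tree $\cT_{\gamma,\nu}$, where $\nu$ is the image of $\kappa$ under $\fs$.

The trees all live on one probability space, and \cite[Section 7]{PRW} proposes that this convergence should hold in probability or even almost surely. Convergence in probability was proved for classes of exchangeable models in \cite{HMPW} and of restricted exchangeable models in \cite{CW}. Almost sure convergence was proved for Marchal's algorithm by Curien and Haas \cite{CH}, and for the alpha-gamma model and other models of preferential attachment type by S\'enizergues \cite{Sen}. Here we treat arbitrary $\kappa$. Our criterion has two parts.

\begin{itemize}
\item[\bf(F)] There is a measurable map $x=(x_i,i\ge1)$ from $\cP$ to the probability vectors such that $\kappa(\max_ix_i<1)>0$ and
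\[\int\Delta_n\,d\kappa\to0,\qquad\mbox{where }\Delta_n(\Gamma)=\sum_{i\ge1}\left|\frac{\Gamma_i(n)}n-x_i(\Gamma)\right|.\]
\item[\bf(V)] There is $\gamma>0$ such that for every $j\ge2$,
\[\lambda_{N_n}/\lambda_n-(N_n/n)^\gamma\to0\quad\mbox{in probability.}\]
Here $N_n$ is the number of leaves in either of the two subtrees of $\cT_n$ that contain leaf 1 and leaf $j$ just above the branch point separating these leaves.
\end{itemize}
Under (F), we define $\nu$ as the image of $\kappa(\,\cdot\cap\{\max_ix_i<1\})$ under the decreasing rearrangement of $x$. Call $\nu$ \emph{geometric} if, for some $r\in(0,1)$, all non-zero coordinates of $\nu$-a.e.\ $\fs$ are powers of $r$. Outside this lattice case, and in particular whenever $\nu$ is infinite, (V) just says that $(\lambda_n)$ varies regularly with index $\gamma$. In the lattice case it is strictly weaker. See Proposition \ref{propV} and Example \ref{exlattice}.

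\begin{thm}\label{thmP}
Let $(\cT_n,n\ge1)$ be a regenerative tree growth process with any dislocation measure $\kappa$, and let $(a_n)$ be any sequence of positive numbers. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\cT_n/a_n$ converges in probability to a continuum random tree;
\item[\rm(ii)] {\rm(F)} and {\rm(V)} hold, and $\lambda_n/a_n\to c$ for some $c\in(0,\infty)$.
\end{enumerate}
In this case the limit is distributed as $c\,\cT_{\gamma,\nu}$.
\end{thm}

Neither regular variation nor the pointwise existence of frequencies is assumed. In the setting of \cite{PRW}, the criterion takes the following form.

\begin{cor}\label{corP}
Under the hypotheses of {\rm\cite[Theorem 4]{PRW}} recalled above, $\cT_n/\lambda_n$ converges in probability if and only if $|\Gamma_1|=\lim_n\Gamma_1(n)/n$ satisfies
\begin{equation}\label{first}
\int(1-|\Gamma_1|)\,d\kappa<\infty\qquad\mbox{and}\qquad\int\left(\frac{\Gamma_1(n)}n-|\Gamma_1|\right)d\kappa\to0.
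\end{equation}
\end{cor}

The conditions \eqref{first} appear in \cite[Theorem 5]{PRW}, where they give convergence in distribution of the residual mass process of leaf 1. They do not follow from \eqref{prw}, so the proposed strengthening fails (Example \ref{exnoP}). When they hold, the convergence may still not be almost sure (Example \ref{exnoAS}).

For almost sure convergence, let $\Xi$ be a Poisson random measure on $(0,\infty)\times\cP$ with intensity $dt\,\kappa(d\Gamma)$ and atoms $(t,\Gamma^t)$. The integral in (F) is the mean of the sum in the next condition.
\begin{itemize}
\item[\bf(S)] $\sum_{t\le1}\Delta_n(\Gamma^t)\to0$ almost surely.
\end{itemize}
We must also control how large a block can be at its largest. With $e^{-\eps/0}=0$, put
\[\rho_i(\Gamma)=\sup_{n\ge2}\frac{\lambda_{\Gamma_i(n)}}{\lambda_n},\qquad\cE(\eps)=\int\sum_{i\ge2}e^{-\eps/\rho_i}\,d\kappa.\]

\begin{thm}\label{thmAS}
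Assume {\rm(F)}, and that $(\lambda_n)$ varies regularly with index $\gamma>0$.
\begin{enumerate}
\item[\rm(a)] The trees $\cT_n/\lambda_n$ converge almost surely if and only if their heights do. In that case {\rm(S)} holds.
\item[\rm(b)] Suppose that $\cE(\eps)<\infty$ for all $\eps>0$, or that $\nu$ is infinite and $\cE(\eps)<\infty$ for some $\eps>0$. Then $\cT_n/\lambda_n$ converges almost surely if and only if {\rm(S)} holds.
\end{enumerate}
\end{thm}

By Potter's bounds, $\cE$ is finite everywhere as soon as
\begin{equation}\label{moment}
\int\sum_{i\ge2}\sup_n\left(\frac{\Gamma_i(n)}n\right)^pd\kappa<\infty\qquad\mbox{for some }p<\infty.
\end{equation}
This covers partially exchangeable models and the alpha-theta model (Example \ref{expe}). Example \ref{exsharp} shows that ``all $\eps$'' cannot be replaced by ``some $\eps$'' when $\nu$ is finite. It also shows that almost sure convergence, unlike (F) and (S), can be destroyed by removing mass from $\kappa$.

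The paper is arranged as follows. Section \ref{secspine} studies the decomposition of the trees along the path to leaf 1. Section \ref{secex} contains the examples and Section \ref{secback} the background on continuum trees. We prove Theorem \ref{thmP} and Corollary \ref{corP} in Section \ref{secP}, and Theorem \ref{thmAS} in Section \ref{secAS}. Section \ref{secfurther} discusses the origin of the methods and what remains open. Two lemmas are proved in the appendices. The letter $C$ denotes finite constants that may change from line to line.

\section{The spine of a regenerative growth process}\label{secspine}

\subsection{Poisson construction}\label{secpoisson}

We use the construction of \cite[Theorem 10]{PRW}, following only the block of label 1. Begin at time 0 with the labels $[n]$. If $m$ labels remain just before an atom $(t,\Gamma^t)$, partition them by transporting the restriction of $\Gamma^t$ to $[m]$ along the increasing bijection. The block of label 1 remains and the other blocks leave. Only atoms in $\cQ_n$ have an effect, and these have finite rate. The procedure is consistent in $n$, so the blocks that leave form a partition of $\{2,3,\ldots\}$. We write
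\begin{itemize}
\item $N_n(t)$ for the number of labels remaining after time $t$;
\item $J_n(t)$ for the number of jumps of $N_n$ in $(0,t]$, and $D_n=J_n(\infty)$;
\item $t_j$ for the time at which label $j\ge2$ leaves;
\item $N_n^j$ for the number of labels of $[n]$ in the block with least element $j$, with $N_n^j=0$ if there is no such block.
\end{itemize}
The quantities $N_n(t)$ and $N_n^j$ increase with $n$ in steps of 0 or 1.

Let $(\cT^j_m,m\ge1)$, $j\ge2$, be copies of the growth process, independent of each other and of $\Xi$. Take a path from the root to leaf 1 with $D_n$ inner vertices, the \emph{spine}. Whenever $N_n^j\ge1$, identify the root of $\cT^j_{N_n^j}$ with the spinal vertex at height $J_n(t_j)$, and label this subtree increasingly by its block. The first jump of $N_n$ produces a split with the correct law, so by induction the resulting labelled tree is distributed as $\cT_n$. By consistency we obtain a version of the whole process, and we use this version throughout.

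Put $H_n=\Ht(\cT_n)-1$, where $\Ht$ denotes height, and $H_0=0$. Let $G_n^j=H^j_{N_n^j}$ be the corresponding quantity for subtree $j$. Then
\begin{equation}\label{hrec}
H_n=\max_j\left(J_n(t_j)+G_n^j\right)\le D_n+\max_jG_n^j.
\end{equation}

A \emph{piece} will mean either subtree $j$, which has size $N_n=N_n^j$ and is grafted at height $h_n=J_n(t_j)$, or the subtree of the labels remaining after a finite stopping time $\tau$, which has $N_n=N_n(\tau)$ and $h_n=J_n(\tau)$. In both cases the piece is of the form $\cS_{N_n}$, where $(\cS_m)$ is a copy of the growth process that is independent of $(N_n,h_n)_{n\ge1}$ and of the rest of the trees.

Finally, the counts $P_{s,t}(m)=\Xi((s,t]\times\cQ_m)$ satisfy
\begin{equation}\label{counts}
P_{s,t}(N_n(t))\le J_n(t)-J_n(s)\le P_{s,t}(N_n(s)).
\end{equation}
As a process in $m$, $P_{s,t}(m)$ is a unit rate Poisson process observed at the times $(t-s)\lambda_m$. In particular, $P_{s,t}(m)\sim(t-s)\lambda_m$ a.s.\ if $\lambda_m\to\infty$.

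\subsection{Frequencies}

Put $f_n(\Gamma)=1-\Gamma_1(n)/n$. Then $nf_n$ is non-decreasing in $n$, and
\begin{equation}\label{fbounds}
\frac{\lambda_n}n\le\int f_n\,d\kappa\le\lambda_n,\qquad|f_n-(1-x_1)|\le\Delta_n\le2f_n+2(1-x_1).
\end{equation}
Suppose that $\int\Delta_n\,d\kappa\to0$. Then $\int(1-x_1)\,d\kappa<\infty$. In particular, a geometric $\nu$ is finite. Define
\[X_t=\prod_{s\le t}x_1(\Gamma^s),\]
so that $-\log X$ is a driftless subordinator, possibly killed. If the block with least element $j$ comes from the $i$th block of $\Gamma^{t_j}$, put $F^j=X_{t_j-}x_i(\Gamma^{t_j})$. If there is no such block, put $F^j=0$.

\begin{lm}\label{lmfreq}
If $\int\Delta_n\,d\kappa\to0$, then $N_n^j/n\to F^j$, and $N_n(t)/n\to X_t$ locally uniformly, in probability. Under {\rm(S)} these limits hold almost surely. Under {\rm(F)} we have $\sum_jF^j=1$ a.s., so that $(N_n^j/n)_j$ converges in $\ell^1$, and
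\[\sigma:=\bE\sum_j(F^j)^2<1.\]
\end{lm}

\begin{pf}
Let $E_n(t)=\sum_{s\le t}N_n(s-)\Delta_{N_n(s-)}(\Gamma^s)$. Telescope over the atoms in $\cQ_k$, $k\ge n$, and let $k\to\infty$. This gives $|N_n(t)-nX_t|\le E_n(t)$ and, at each atom,
\[\left|\Gamma_i^t(N_n(t-))-nX_{t-}x_i(\Gamma^t)\right|\le E_n(t).\]
By the compensation formula, $\bE E_n(t)\le t\max_{m\le n}m\int\Delta_m\,d\kappa=o(n)$.

Under (S), each single atom contributes $o(n)$ to $E_n(t)$. Moreover, \eqref{fbounds} gives $m\Delta_m\le2n\Delta_n+4n(1-x_1)$ for $m\le n$. Hence, for every $k$,
\[\limsup_nE_n(t)/n\le4\sum_{s\le t,\ \Gamma^s\notin\cQ_k}(1-x_1(\Gamma^s)),\]
and the right-hand side tends to 0 as $k\to\infty$.

Assume (F). By the estimate above, each pair $(t,i)$ with $i\ge2$ and $X_{t-}x_i(\Gamma^t)>0$ yields a non-empty block. So $\sum_jF^j=\sum_t(X_{t-}-X_t)=1$. Choose $\delta\in(0,1/2)$ with $\kappa(\max_ix_i\le1-\delta)>0$. With positive probability, the first atom with $x_1\le1-\delta$ has $\max_ix_i\le1-\delta$. On this event $\max_jF^j\le1-\delta$. Hence $\sigma<1$.
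\end{pf}

\subsection{Splitting rates and heights}

\begin{lm}\label{lmiter}
Let $(c_n)$ be non-negative, non-decreasing and eventually positive. Suppose that integers $m(n)\le n$ satisfy $m(n)/n\to y$ and $c_{m(n)}/c_n\to r$, where $(y,r)\in(0,1]^2\setminus\{(1,1)\}$. Then
\[\frac{\log c_n}{\log n}\to\gamma:=\frac{\log(1/r)}{\log(1/y)}\in[0,\infty].\]
If $0<\gamma<\infty$, then $c_m\le C(m/n)^{\gamma/2}c_n$ for $1\le m\le n$.
\end{lm}

\begin{pf}
For large $n$ we have $m(n)<n$, and the ratio of $\log(c_n/c_{m(n)})$ to $\log(n/m(n))$ tends to $\gamma$. Sum both logarithms along $n,m(n),m(m(n)),\ldots$, stopping at the first term below a large fixed threshold. This proves the first claim, and the second when $m$ is one of these terms. If $\gamma<\infty$, then $y<1$, so every $m\le n$ lies within a bounded factor below such a term. Monotonicity completes the proof.
\end{pf}

\begin{prop}\label{propV}
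Assume {\rm(F)}. Regular variation of $(\lambda_n)$ with index $\gamma>0$ implies {\rm(V)}, and the converse holds if $\nu$ is not geometric. In all cases, {\rm(V)} implies $\gamma\le1$ and
\begin{equation}\label{potter}
\lambda_m\le C(m/n)^{\gamma/2}\lambda_n,\qquad0\le m\le n.
\end{equation}
\end{prop}

\begin{pf}
The first claim is the uniform convergence theorem for regularly varying sequences of positive index. Now assume (V), which concerns the sizes $N_n^j$ and $N_n(t_j)$. Let $y\in(0,1)$ be in the support of some $F^j$ or $X_{t_j}$. Such a $y$ exists since $\sigma<1$. By Lemma \ref{lmfreq} and (V), there are $m(n)$ with $m(n)/n\to y$ and $\lambda_{m(n)}/\lambda_n\to y^\gamma$. Lemma \ref{lmiter} gives \eqref{potter}. It also gives $\gamma\le1$, as $\lambda_n=O(n)$ by \eqref{fbounds}.

Put $\psi(s)=\log\lambda_{\lfloor e^s\rfloor}$, and consider the set of $u\in\bR$ such that
\[\limsup_{s\to\infty}(\psi(s+v)-\psi(s))\le\gamma u\le\liminf_{s\to\infty}(\psi(s+w)-\psi(s))\qquad\mbox{whenever }v<u<w.\]
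This set is an additive group. By monotonicity it contains $\log y$ for each $y$ as above. If it is dense, then $(\lambda_n)$ varies regularly with index $\gamma$. Otherwise, all positive $F^j$ and $X_{t_j}$ are a.s.\ powers of one $r\in(0,1)$. Then so are all positive $X_{t-}$, and hence all positive $x_i(\Gamma^t)$ at atoms with $X_{t-}>0$. By the compensation formula, $\nu$ is geometric.
\end{pf}

Under (F) and (V), we put $q=4/\gamma$ and $I_t=\int_0^tX_s^\gamma\,ds$.

\begin{lm}\label{lmheight}
Under {\rm(F)} and {\rm(V)}, we have $\|H_n\|_q\le C\lambda_n$, and $\sup_{t\ge0}|J_n(t)/\lambda_n-I_t|\to0$ in probability.
\end{lm}

\begin{pf}
The number $c=\inf_{m\ge2}\int f_m\,d\kappa$ is positive, since these integrals and their limit are positive. Applying the generator of $N_n$ to $m1_{\{m\ge2\}}$ gives $\bE(N_n(t);N_n(t)\ge2)\le ne^{-ct}$. By \eqref{potter}, $\bE\lambda_{N_n(t)}^q\le C\lambda_n^qe^{-ct}$. A Poisson variable with mean $\lambda_m$ has $L^q$-norm at most $C\lambda_m$. Summing \eqref{counts} over unit intervals therefore yields
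\begin{equation}\label{spinetail}
\|D_n-J_n(t)\|_q\le C\lambda_ne^{-ct/q}.
\end{equation}

Let $\hat\lambda_n=\max_{1\le m\le n}\lambda_m(n/m)^{\gamma/2}$. Then $\lambda_n\le\hat\lambda_n\le C\lambda_n$, and $\hat\lambda$ satisfies \eqref{potter} with $C=1$. By \eqref{hrec},
\[\frac{\|H_n\|_q}{\hat\lambda_n}\le C+\Big(\bE\sum_j(N_n^j/n)^2\Big)^{1/q}\max_{2\le m<n}\frac{\|H_m\|_q}{\hat\lambda_m}.\]
The factor in front of the maximum tends to $\sigma^{1/q}<1$, which proves the first claim.

For fixed $t>0$ we have $\lambda_{N_n(t)}/\lambda_n\to X_t^\gamma$ in probability. On $\{X_t=0\}$ this follows from \eqref{potter}. On $\{X_t>0\}$, the time $t$ is a.s.\ a continuity point of $X$. It is also a limit from both sides of times $t_j$, because $\kappa$ is infinite by \eqref{potter}. So the convergence follows from (V) and monotonicity. Now \eqref{counts} bounds $J_n(t)/\lambda_n$ asymptotically between lower and upper Riemann sums for $I_t$. Monotonicity in $t$ and \eqref{spinetail} make the convergence uniform.
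\end{pf}

\section{Examples}\label{secex}

We begin with a class to which Theorem \ref{thmAS} applies, and then show how each kind of convergence can fail.

\begin{ex}[Partially exchangeable models]\label{expe}\rm
For a probability vector $y$, let $R_l$, $l\ge2$, be independent with law $y$. Put label 1 in the first block. If $k$ blocks exist when label $l$ arrives, put it in block $\min(R_l,k+1)$. Let $\tilde\kappa_y$ be the law of this partition, which is partially exchangeable in the sense of \cite{Pit} and has frequencies $y$. Suppose that $(\lambda_n)$ varies regularly with positive index and that
\[\kappa\le\tilde\kappa:=\int\tilde\kappa_y\,\omega(dy),\qquad\mbox{where }\omega(y_1=1)=0\mbox{ and }\int(1-y_1)\,\omega(dy)<\infty.\]
We claim that $\cT_n/\lambda_n$ converges almost surely.

We have $\int f_n\,d\tilde\kappa_y=(1-1/n)(1-y_1)$, so $\int\Delta_n\,d\tilde\kappa\to0$ by Scheff\'e's lemma applied to the blocks $i\ge2$. Under $\tilde\kappa$, given the frequencies of the atoms, the variables $\#\{t\le1\colon l\notin\Gamma_1^t\}$, $l\ge2$, are i.i.d.\ with finite mean. The strong law and Scheff\'e's lemma give (S). Finally,
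\[\Gamma_i(n)/n\le1/\min\Gamma_i+\#\{l\le n\colon R_l=i\}/n.\]
Doob's inequality for reversed martingales then shows that $\sum_{i\ge2}\sup_n(\Gamma_i(n)/n)^2$ has $\tilde\kappa_y$-mean at most $10(1-y_1)$, which gives \eqref{moment}. These three properties pass to $\kappa\le\tilde\kappa$. Also $\kappa(0<x_1<1)>0$, as $\kappa$ is infinite. So Theorem \ref{thmAS} applies.

The class includes exchangeable measures with proper frequencies, no erosion and regularly varying rates. By the formula in \cite[Section 3]{PRW}, it also includes the alpha-theta model of \cite{PW09} for $0<\alpha<1$ and $\theta>0$. There $\omega$ is a multiple of $u^{\theta-1}(1-u)^{-\alpha-1}du$ on the vectors $(u,1-u,0,\ldots)$, and $\gamma=\alpha$.
\hfill$\square$\end{ex}

In the next two examples, $\kappa^0$ is the alpha-theta measure with $\alpha=\theta=1/2$, and
\[\kappa=\kappa^0+\sum_{k\ge2}k^{-1}\delta_{\Gamma\langle k\rangle},\]
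where $\Gamma\langle k\rangle$ has two blocks, the second of which starts at $2^k+1$. The sum adds only $O(\log\log n)$ to $\lambda_n$.

\begin{ex}[In distribution, but not in probability]\label{exnoP}\rm
Let the first block of $\Gamma\langle k\rangle$ be $[2^k]\cup2^k\bN$. It has frequency $2^{-k}$, so $s_1=1-2^{-k}$. The difference $|s_1^{(n)}-s_1|$ is at most $2^k/n$ if $n>2^k$, and equals $2^{-k}$ otherwise. Since
\begin{equation}\label{exsum}
\sum_{k\colon2^k<n}\frac{2^k}{kn}+\sum_{k\colon2^k\ge n}\frac{2^{-k}}k\to0,
\end{equation}
all hypotheses of \cite[Theorem 4]{PRW} hold. But $\int(1-|\Gamma_1|)\,d\kappa\ge\sum_k(1-2^{-k})/k=\infty$. By Corollary \ref{corP}, $\cT_n/\lambda_n$ does not converge in probability.
\hfill$\square$\end{ex}

\begin{ex}[In probability, but not almost surely]\label{exnoAS}\rm
Let the second block of $\Gamma\langle k\rangle$ be $\{2^k+1,\ldots,2^{k+1}\}\cup\{l2^k\colon l\ge3\}$. Then $\Delta_n\le2^{k+1}/n$ if $n>2^k$, and $\Delta_n=2^{1-k}$ otherwise. By \eqref{exsum}, the hypotheses of \cite[Theorem 4]{PRW} hold together with \eqref{first}, so the trees converge in probability. However, $\Delta_{2^{k+1}}(\Gamma\langle k\rangle)\ge1/2$, and infinitely many $\Gamma\langle k\rangle$ occur before time 1. Thus (S) fails, and so does almost sure convergence.
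\hfill$\square$\end{ex}

For the last two examples, let $\Gamma^{\rm par}$ be the partition into odd and even numbers, and let $\varepsilon^{(j)}$ be the partition into $\bN\setminus\{j\}$ and $\{j\}$.

\begin{ex}[Convergence without regular variation]\label{exlattice}\rm
Take $\kappa=\delta_{\Gamma^{\rm par}}+\sum_{j\ge2}w_j\delta_{\varepsilon^{(j)}}$, with weights such that $\lambda_n$ is the increasing sequence $\sqrt n\,(100+\sin(2\pi\log_2n))$. Then (F) holds. The limits of $N_n/n$ in (V) are powers of $1/2$, so (V) holds with $\gamma=1/2$. The trees converge in probability, although $(\lambda_n)$ does not vary regularly.
\hfill$\square$\end{ex}

\begin{ex}[Sharpness of the condition on $\cE$]\label{exsharp}\rm
For $k\ge3$, let $m_k=\lceil2^k/\log^2k\rceil$, and let $\Gamma\langle k\rangle$ be the two-block partition with second block $\{2^k+1,\ldots,2^k+m_k\}$. Put
\[\kappa=\delta_{\Gamma^{\rm par}}+\kappa^1,\qquad\kappa^1=\sum_{j\ge2}j^{-1/2}\delta_{\varepsilon^{(j)}}+\sum_{k\ge3}\delta_{\Gamma\langle k\rangle}.\]
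Then $\lambda_n\sim2\sqrt n$ and $\int f_n\,d\kappa^1=O((\log\log n)^{-2})$, so (F) holds with $\nu$ finite. Almost surely, $\Gamma\langle k\rangle$ occurs $O(\log k)$ times before time 1, and the $\varepsilon^{(j)}$, $j\le n$, occur $O(\sqrt n)$ times in total. This gives (S). Since $\rho_2(\Gamma\langle k\rangle)\le(1+o(1))/\log k$, we have $\cE(2)<\infty$.

Nevertheless the trees do not converge almost surely. Let $m=m_k$ and $t=\log k$. With probability $1/k$, the partition $\Gamma^{\rm par}$ does not occur by time $t$. Given this, the mean of $m-N_m(t)$ is at most $tm\int f_m\,d\kappa^1=O(m/\log k)$. So by \eqref{counts}, with conditional probability tending to 1,
\[H_m\ge P_{0,t}(\lceil m/2\rceil)\ge t\sqrt m\ge2^{k/2}.\]
Hence $\bP(H_{m_k}\ge2^{k/2})\ge1/(2k)$ for large $k$. By the second Borel--Cantelli lemma, there are a.s.\ infinitely many $k$ such that $\Gamma\langle k\rangle$ occurs before time 1 and its subtree has height at least $2^{k/2}$ once it has all its $m_k$ leaves. For large $k$ it has them by step $n=\lceil2^{k+2}/X_1\rceil$, where $X_1>0$. At that step $2^{k/2}/\lambda_n\sim\sqrt{X_1}/4$. This violates condition \eqref{L} below, which is necessary by Proposition \ref{propnec}.

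Now add to $\kappa$ an alpha-theta measure with $\alpha=1/4$. We still have $\lambda_n\sim2\sqrt n$, (F), (S) and $\cE(2)<\infty$, but $\nu$ is now infinite. By Theorem \ref{thmAS}, the trees of this larger measure do converge almost surely.
\hfill$\square$\end{ex}

\section{Background}\label{secback}

The rooted GHP distance $d_{\rm GHP}$ makes the space of compact rooted metric probability spaces, up to isomorphism, complete and separable \cite[Proposition 1]{HM}. A \emph{continuum tree} is a compact rooted $\bR$-tree with a probability measure that has no atoms, is carried by the leaves, and charges the subtree above every point that is not a leaf. A \emph{continuum random tree} is a random element that is a.s.\ a continuum tree.

For points $v,w$ of a rooted tree $T$, let $v\wedge w$ be their highest common ancestor. Let $V_1,V_2,\ldots$ be independent samples from the measure on $T$, and let $M_k(T)$ be the law of the matrix $(\Ht(V_i\wedge V_j))_{i,j\le k}$. Its entries are linear combinations of distances, so $M_k$ is weakly continuous under GHP convergence. A continuum tree is spanned by its root and the support of its measure. By Gromov's reconstruction theorem \cite{Gro}, it is therefore determined by $(M_k(T),k\ge1)$.

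Let $\gamma>0$, and let $\nu$ be a non-zero measure on the ranked probability vectors other than $(1,0,\ldots)$, with $\int(1-s_1)\nu(d\fs)<\infty$. The tree $\cT_{\gamma,\nu}$ is the continuum random tree that records the genealogy of a fragmentation in which a mass $z$ splits into $z\fs$ at rate $z^{-\gamma}\nu(d\fs)$; see \cite[Section 1.4]{HM}. We use the following result only to identify the law of our limit.

\begin{thm}[Haas and Miermont {\cite[Theorem 5]{HM}}]\label{thmHM}
Let $\bar p_n$ be the law of the ranked relative subtree sizes at the first split of $\cT_n$, and let $\nu$ be as above. Suppose that $(c_n)$ varies regularly with index $\gamma>0$ and that $c_n(1-s_1)\bar p_n(d\fs)\to(1-s_1)\nu(d\fs)$ weakly, for the topology of coordinatewise convergence. Then $\cT_n/c_n\to\cT_{\gamma,\nu}$ in distribution.
\end{thm}

\section{Convergence in probability}\label{secP}

\subsection{Sufficiency of the criterion}\label{secsuff}

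Assume (F) and (V). We may take $a_n=\lambda_n$. Apply the construction of Section \ref{secpoisson} again inside each subtree, and so on. The subtrees so obtained are indexed by the set $\bU$ of finite words in the letters $2,3,\ldots$. We extend the notation $N_n^u$ and $G_n^u$ to $u\in\bU$, and let $F^u$ be the product of the frequencies along $u$. Each copy of the process is independent of the sizes at which it is observed. Hence $N_n^u/n\to F^u$ and $\lambda_{N_n^u}/\lambda_n\to(F^u)^\gamma$ in probability, and $\bE\sum_{|u|=g}(F^u)^2=\sigma^g$.

Let $U\subset\bU$ be finite, non-empty and closed under taking prefixes. Put $\partial U=\{uj\notin U\colon u\in U\}$. Let $R_n^U\subset\cT_n$ be the union of the spines of the subtrees $u\in U$, with the mass of each leaf of $\cT_n$ moved to the nearest vertex of $R_n^U$. Then
\begin{equation}\label{trunc}
d_{\rm GHP}(\cT_n/\lambda_n,R_n^U/\lambda_n)\le\Big(1+\max_{u\in\partial U}G_n^u\Big)\Big/\lambda_n.
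\end{equation}
By Lemma \ref{lmheight}, the rescaled lengths of these finitely many spines converge, and so do the positions of all grafting points on them. By Lemma \ref{lmfreq}, the masses $(N_n^u/n,u\in\partial U)$ converge in $\ell^1$ to a probability vector. So $R_n^U/\lambda_n$ converges in probability to a tree $R^U$. Furthermore, Lemma \ref{lmheight} and \eqref{potter} give
\[\limsup_n\bE\sum_{u\in\partial U}(G_n^u/\lambda_n)^q\le C\,\bE\sum_{u\in\partial U}(F^u)^2\le C\,\bE\sum_{u\notin U}(F^u)^2.\]
This tends to 0 as $U\uparrow\bU$, since $\sum_g\sigma^g<\infty$. So $\cT_n/\lambda_n$ is Cauchy in probability, and it converges to $\cT=\lim_UR^U$.

The tree $\cT$ is the completion of the following recursive gluing. Take a segment of length $I_\infty$. For every atom and every $i\ge2$, graft at height $I_t$ an independent copy of the same construction, with mass $z=X_{t-}x_i(\Gamma^t)$ and distances multiplied by $z^\gamma$. In particular, the law of $\cT$ depends only on $\gamma$ and the image under $x$ of $\kappa(\,\cdot\cap\{x_1<1\})$. Its height $H$ lies in $L^q$ and satisfies
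\begin{equation}\label{Hrec}
H=\sup_j\left(I_{t_j}+(F^j)^\gamma H^j\right)\ge I_\infty,
\end{equation}
where the $H^j=\lim_mH^j_m/\lambda_m$ are independent copies of $H$, independent of $\Xi$.

Suppose first that $(\lambda_n)$ varies regularly. Ranking is a contraction in $\ell^1$, and $1-\max_ix_i\le1-x_1$ is integrable. So for bounded continuous $\phi$, condition (F) gives
\[\lambda_n\int(1-s_1)\phi\,d\bar p_n=\int(1-s_1^{(n)})\phi(\fs^{(n)})\,d\kappa\to\int(1-s_1)\phi\,d\nu.\]
By Theorem \ref{thmHM}, $\cT$ has the law of $\cT_{\gamma,\nu}$. In the remaining case $\nu$ is geometric, so $\kappa(x_1<1)<\infty$. Since $\gamma\le1$, the measure
\[\kappa(\,\cdot\cap\{x_1<1\})+\sum_{j\ge2}\frac{j^{\gamma-1}}{\log j}\,\delta_{\varepsilon^{(j)}}\]
satisfies (F). Its rates vary regularly with index $\gamma$, and it gives the same $\nu$ and the same law of $\cT$. This identifies the limit in all cases.\hfill$\square$

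\subsection{Necessity of the criterion}

GHP convergence ignores the labels, whereas (F) depends on them. To recover the labels, we replace a subtree by an independent copy and read off its size from the change in the limit. This rests on two lemmas, proved in the appendices.

\begin{lm}\label{lmreplace}
Let $a_n\uparrow\infty$. For $n$ along some sequence, let $T_n$ and $T_n'$ be trees with $n$ leaves that differ only in one subtree, which is grafted at height $h_n$ and has $m_n\to\infty$ leaves. Call its two versions $S_n$ and $S_n'$. Suppose that $T_n/a_n$, $T_n'/a_n$, $S_n/a_{m_n}$ and $S_n'/a_{m_n}$ converge to continuum trees $T$, $T'$, $S$ and $S'$, with $S\ne S'$.

Then $m_n/n$ has a limit $y$. If $y>0$, then $T\ne T'$, $h_n/a_n$ has a finite limit and $a_{m_n}/a_n$ has a positive limit. These limits depend only on $(T,T',S,S')$.
\end{lm}

\begin{lm}\label{lmnoatom}
If $a_n\to\infty$ and $\cT_n/a_n$ converges in distribution to a continuum random tree, then two independent copies of the limit are a.s.\ different.
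\end{lm}

Assume that $\cT_n/a_n\to\cT$ in probability, where $\cT$ is a continuum random tree. As $\cT$ is connected and not a point, $a_n\to\infty$. The height of $\cT_n$ is non-decreasing in $n$ and at most $n$, and $\Ht(\cT)\in(0,\infty)$. Hence $a_n=O(n)$ and $a_n\sim\max_{m\le n}a_m$. We may therefore assume that $(a_n)$ is non-decreasing, and we put $a_0=0$.

\medskip\noindent\emph{Step 1: pieces converge.} Consider a piece $\cS_{N_n}$. Replacing $(\cS_m)$ by an independent copy gives another version of the growth process. On $\{N_n\to\infty\}$, all four sequences in Lemma \ref{lmreplace} converge in probability, and $S\ne S'$ a.s.\ by Lemma \ref{lmnoatom}. Apply Lemma \ref{lmreplace} along almost surely convergent subsequences. The limits do not depend on the subsequence, so in probability
\begin{equation}\label{piece}
N_n/n\to y,\qquad\mbox{and on }\{y>0\}\colon\quad h_n/a_n\to h<\infty,\quad a_{N_n}/a_n\to r\in(0,1].
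\end{equation}
For subtree $j$, we denote the first two limits by $F^j$ and $h^j$.

\medskip\noindent\emph{Step 2: large subtrees contain small labels.} For $k\le n$, consider the maximal subtrees of $\cT_n$ that branch off the tree spanned by the root and the leaves in $[k]$. Let $L_{n,k}$ be the largest of their sizes. We claim that
\begin{equation}\label{largest}
\lim_k\limsup_n\bE L_{n,k}/n=0.
\end{equation}
Given their label sets and the rest of $\cT_n$, these subtrees are independent copies of the trees $\cT_m$ of the same sizes, by the regenerative property. Resample the largest one, breaking ties by least label, to obtain $\cT_n'$. Then $(\cT_k,\cT_n')$ has the law of $(\cT_k,\cT_n)$. By comparison with $\cT_k/a_k$, it follows that $d_{\rm GHP}(\cT_n/a_n,\cT_n'/a_n)\to0$ in probability as $n\ge k\to\infty$.

If \eqref{largest} failed, we would have $\bP(L_{n,k}\ge\eps n)\ge\eps$ for some $\eps>0$ along a sequence of such pairs. Conditionally on these events, the four rescaled trees are tight. In any subsequential limit they are continuum trees, $T=T'$, and $S,S'$ are independent copies of $\cT$. By Skorokhod's representation, this contradicts Lemmas \ref{lmreplace} and \ref{lmnoatom}.

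\medskip\noindent\emph{Step 3: no mass is lost along the spine.} Let $Z_{n,k}=\sum_{j>k}N_n^j/n$, and sample uniform leaves $V_1,\ldots,V_K$ of $\cT_n$. With probability at least $\bE Z_{n,k}^2/2$, both $V_1$ and $V_2$ lie in subtrees $j>k$, and the subtree of $V_1$ is grafted no higher than that of $V_2$. If no other sample falls in the subtree of $V_1$, then the event
\[A_K=\{\Ht(V_1\wedge V_l)\le\Ht(V_1\wedge V_2)\mbox{ for }2\le l\le K\}\]
occurs. Thus $\bE Z_{n,k}^2/2\le K\,\bE L_{n,k}/n+\bP(A_K\mbox{ in }\cT_n)$. The event $A_K$ is a closed, scale-invariant condition on the matrix, so the upper limit of the last term is at most $\bP(A_K\mbox{ in }\cT)$. This tends to 0 as $K\to\infty$. Indeed, in $\cT$ the points $V_1$ and $V_2$ are distinct leaves, and the subtree above a point strictly between $V_1\wedge V_2$ and $V_1$ has positive mass. With \eqref{largest}, we obtain
\begin{equation}\label{nodust}
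\lim_k\limsup_n\bE Z_{n,k}=0.
\end{equation}
So $\sum_jF^j=1$, and $N_n(t)/n\to X_t:=\sum_{j\colon t_j>t}F^j$ uniformly in $t$, in probability. Note that $X_t\to1$ as $t\downarrow0$.

\medskip\noindent\emph{Step 4: condition {\rm(F)}.} Let $\phi_m^k(\Gamma)$ be the number of elements of $[m]$ in blocks with least element greater than $k$. It is non-decreasing in $m$. Such blocks give rise to subtrees $j>k$, so the compensation formula yields
\[2m\,\bE Z_{2m,k}\ge t\,\bP(N_{2m}(t)\ge m)\int\phi_m^k\,d\kappa.\]
Choose $t>0$ with $\bP(X_t>1/2)>0$. Then \eqref{nodust} gives
\begin{equation}\label{tight}
\lim_k\limsup_m\frac1m\int\phi_m^k\,d\kappa=0.
\end{equation}

Next fix $k,i\ge2$, and let $(\tau,\Gamma)$ be the first atom in $\cQ_k$. Then $\Gamma$ has law $\kappa(\,\cdot\,|\,\cQ_k)$ and is independent of $X_{\tau-}$. The sequence $\Gamma_i(N_n(\tau-))$ is either zero or equal to $N_n^j$ for a random $j$ not depending on $n$. So $\Gamma_i(N_n(\tau-))/n$ converges in probability. It differs from $\Gamma_i(n)/n$ by at most $1-N_n(\tau-)/n$. For $\eps>0$, the event $\{X_{\tau-}>1-\eps\}$ has probability $\lambda_k\bE\int_0^\tau1_{\{X_t>1-\eps\}}dt>0$. Conditioning on it does not change the law of $\Gamma$, so
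\[\limsup_{n,m\to\infty}\bE\left|\Gamma_i(n)/n-\Gamma_i(m)/m\right|\le2\eps.\]
Hence $\Gamma_i(n)/n$ is Cauchy in $L^1(\cQ_k,\kappa)$.

A block $i\ge2$ can meet $[k]$ only if $i\le k$ and $\Gamma\in\cQ_k$. With \eqref{tight}, this shows that $(\Gamma_i(n)/n,i\ge2)$ is Cauchy in $L^1(\kappa;\ell^1)$. Call the limit $(x_i,i\ge2)$, and put $x_1=1-\sum_{i\ge2}x_i$. Then $\int\Delta_n\,d\kappa\to0$, and by Lemma \ref{lmfreq} the present $F^j$ and $X$ agree with those of Section \ref{secspine}.

Suppose that $\max_ix_i=1$ $\kappa$-a.e. Then a.s.\ some $F^j$ equals 1. Iterating $k$ times gives a subtree of frequency 1 with no label in $[k]$, contrary to \eqref{largest}. So (F) holds, and $\sigma<1$.

\medskip\noindent\emph{Step 5: the exponent.} Let $(y,r)\in(0,1]^2$ be in the support of the pair of limits in \eqref{piece}, for some piece. Then there are $m(n)\le n$ with $m(n)/n\to y$ and $a_{m(n)}/a_n\to r$. Points with $y<1$ exist since $\sigma<1$. By Lemma \ref{lmiter} and $a_n=O(n)$, the limit $\gamma=\lim_n\log a_n/\log n$ exists in $[0,1]$, and $r=y^\gamma$ for all such points.

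With positive probability there is a $j$ with $F^j>0$ and $h^j>0$. Indeed, otherwise two samples from $\cT$ would separate at height 0 with probability at least $1-\sigma$, which is excluded in Appendix \ref{appB}. Choose $j$ as a function of $\Xi$ so that $F^j>0$, and so that $h^j>0$ whenever possible. Then
\[\Ht(\cT)\ge h^j+(F^j)^\gamma\,\Ht(\cT^j),\]
where $\cT^j=\lim_m\cT_m^j/a_m$ has the law of $\cT$. This is impossible if $\gamma=0$. So $\gamma>0$, and by the bound in Lemma \ref{lmiter}, $a_{N_n}/a_n\to y^\gamma$ holds on $\{y=0\}$ as well. Thus (V) holds with $(a_n)$ in place of $(\lambda_n)$.

\medskip\noindent\emph{Step 6: the normalisation.} It remains to show that the lower and upper limits $\underline c$ and $\overline c$ of $\lambda_n/a_n$ agree and lie in $(0,\infty)$. We have $J_n(t)\le P_{0,t}(n)$, and some $h^j$ is positive with positive probability. Hence $\underline c>0$, and in particular $\lambda_n\to\infty$.

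Fix $\eps\in(0,1)$ and $t>0$ such that $A=\{X_t>1-\eps\}$ has probability greater than $3/4$. On $A$ we have $J_n(t)/a_n\to h<\infty$, with $h\le t\underline c$. Let $n'\ge n$ be the least integer with $\bP(N_{n'}(t)\ge n)\ge1/2$. Since sizes increase in steps of at most 1, also $\bP(N_{n'}(t)\le n)\ge1/2$. Each of these two events meets $A$ with probability at least $1/4$.

On the second event $a_n\ge a_{N_{n'}(t)}$, so Step 5 gives $\liminf_na_n/a_{n'}\ge(1-\eps)^\gamma$. On the first event $P_{0,t}(n)\le J_{n'}(t)$, by \eqref{counts}. Therefore $t(1-\eps)^\gamma\,\overline c\le h$ on a subset of $A$ of positive probability. So $\overline c<\infty$ and $(1-\eps)^\gamma\,\overline c\le\underline c$. Letting $\eps\downarrow0$ completes the proof of Theorem \ref{thmP}.\hfill$\square$

\begin{pf}[Proof of Corollary \ref{corP}]
A limit in probability must have the law of $\cT_{\gamma,\nu}$. By Theorem \ref{thmP} and Proposition \ref{propV}, such a limit exists if and only if (F) holds. By \cite[Lemma 25]{PRW}, the existence of ranked frequencies implies that all $|\Gamma_i|=\lim_n\Gamma_i(n)/n$ exist, with decreasing rearrangement $\fs$. So the only candidate for $x_i$ is $|\Gamma_i|$. Condition \eqref{first} says that
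\[\int\sum_{i\ge2}\frac{\Gamma_i(n)}n\,d\kappa\to\int\sum_{i\ge2}|\Gamma_i|\,d\kappa<\infty,\]
which is equivalent to (F) by Scheff\'e's lemma.
\end{pf}

\section{Almost sure convergence}\label{secAS}

In this section we assume (F), and that $(\lambda_n)$ varies regularly with index $\gamma>0$. Besides (S), the relevant condition is that subtrees with large least label stay short:
\begin{equation}\label{L}
\lim_{k\to\infty}\limsup_{n\to\infty}\max_{j>k}G_n^j/\lambda_n=0\qquad\mbox{a.s.}
\end{equation}

\begin{prop}\label{propnec}
If $H_n/\lambda_n$ converges almost surely, then {\rm(S)} and \eqref{L} hold.
\end{prop}

\begin{pf}
The limit must be $H$. We first show that $H$ takes arbitrarily large and arbitrarily small values. We have $H\ge tX_t^\gamma$, and $\bP(X_t>1/2)>0$ for all $t$ because there is no drift. So $H$ is unbounded.

Let $b$ be the essential infimum of $H$, let $\eps>0$, and take $\delta$ as in the proof of Lemma \ref{lmfreq}. With positive probability, $\max_jF^j\le1-\delta$ and $I_\infty\le\eps$. To see this, require in addition to the event in that proof that many atoms with $x_1\le1-\delta$ arrive before time $\eps/2$. Given such a $\Xi$, the events $\{(F^j)^\gamma H^j\le(1-\delta)^\gamma(b+\eps)\}$ are independent and have positive probabilities. The probabilities of their complements are summable, as $H\in L^q$. So they occur simultaneously with positive probability, and \eqref{Hrec} gives $b\le\eps+(1-\delta)^\gamma(b+\eps)$. Hence $b=0$.

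\smallskip\emph{Frequencies.} Fix $j$, put $y=\liminf_nN_n^j/n$, and choose a $\Xi$-measurable sequence $n_l\to\infty$ along which $y$ is attained. By Lemma \ref{lmheight} and \eqref{potter}, the conditional $q$th moment of $\max_{i\ne j}G_n^i/\lambda_n$ given $\Xi$ is bounded by a constant. By Fatou's lemma, the lower limit $Z$ of this maximum along $(n_l)$ is finite. Also $\overline D=\limsup_nD_n/\lambda_n\le H$ is finite. From \eqref{hrec} and \eqref{Hrec},
\[(F^j)^\gamma H^j\le H\le\overline D+Z+y^\gamma H^j.\]
As $H^j$ is unbounded and independent of $(F^j,y,\overline D,Z)$, we get $y\ge F^j$. Since $\sum_jF^j=1$, it follows that $(N_n^j/n)_j\to(F^j)_j$ in $\ell^1$ a.s. Hence also $N_n(t)/n\to X_t$ uniformly, a.s.

\smallskip\emph{Condition {\rm(S)}.} At an atom with $X_{t-}>0$, the sequence $N_n(t-)$ visits every positive integer. The convergence just proved therefore gives $\Delta_m(\Gamma^t)\to0$. Moreover, with $m=N_n(1)$,
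\[\sum_{t\le1,\ \Gamma^t\notin\cQ_k}mf_m(\Gamma^t)\le\sum_{j>k}N_n^j.\]
On $\{X_1>0\}$, the upper limit as $m\to\infty$ of the sum of these $f_m(\Gamma^t)$ is thus at most $\sum_{j>k}F^j/X_1$. By \eqref{fbounds}, the convergence in (S) holds on $\{X_1>0\}$. This is the event that no atom with $x_1=0$ occurs by time 1. Such atoms are independent of the others and arrive at finite rate. The first of them has $X_{t-}>0$, so $\Delta_m\to0$ $\kappa$-a.e.\ on $\{x_1=0\}$. This proves (S).

\smallskip\emph{Condition \eqref{L}.} Let $H^{(s)}$ be the limiting height of the copy of the process that forms the piece remaining after time $s$. For $s<t\le\infty$, put
\[Q_k(s,t)=\limsup_n\max\{G_n^j/\lambda_n\colon j>k,\ s<t_j\le t\}.\]
The hypothesis, applied to that copy, gives $Q_k(s,t)\le X_s^\gamma H^{(s)}$. For finite $t$, \eqref{Hrec} then yields
\[Q_k(s,t)\le t-s+\sup_{j>k,\ t_j\le t}(F^j)^\gamma H^j+\Big(H^{(t)}+\sum_{j\le k,\ t_j\le t}H^j\Big).\]
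Condition on $\Xi$ up to time $t$ and on the copies $j>k$ with $t_j\le t$. This determines everything except the bracket, which is a sum of at most $k$ independent copies of $H$. It is arbitrarily small with positive probability, so the inequality holds a.s.\ without it. As $(F^j)^\gamma H^j\to0$, we get $\lim_kQ_k(s,t)\le t-s$. Dividing $(0,t]$ into short intervals shows that $\lim_kQ_k(0,\infty)\le X_t^\gamma H^{(t)}$. This bound tends to 0 in probability as $t\to\infty$.
\end{pf}

For the converse it is convenient to use a strictly increasing normalisation. Put $b_0=0$ and $b_n=\lambda_n+1-1/n$ for $n\ge1$. Then $b_n\sim\lambda_n$ and $\lambda_n\le b_n\le K\lambda_n$, with $K=1+1/\lambda_2$. Let $D^*=\sup_{n\ge2}D_n/b_n$.

\begin{lm}\label{lmD}
Under {\rm(S)}, $\bE e^{\theta D^*}<\infty$ for small $\theta>0$. If $\nu$ is infinite, this holds for all $\theta$.
\end{lm}

\begin{pf}
For $k\ge2$, let $W=\sup_{m\ge k}b_{N_m(1)}/b_m$ and $A=\sup_{m\ge2}P_{0,1}(m)/b_m$. Let $(W_l,A_l)$, $l\ge0$, be the independent copies of this pair defined from the atoms in $(l,l+1]$. Once fewer than $k$ labels remain, there are at most $k$ further jumps. So by \eqref{counts},
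\begin{equation}\label{perp}
D^*\le k/b_2+\sum_{l\ge0}W_0\cdots W_{l-1}A_l.
\end{equation}
A Poisson process divided by time is a reversed martingale, so $A$ has all exponential moments by Doob's inequality. Take $\theta$ with $\bE(e^{\theta A};X_1=1)<1$. Every small $\theta$ qualifies. If $\nu$ is infinite, then $X_1<1$ a.s.\ and every $\theta$ qualifies.

By Lemma \ref{lmfreq}, $b_{N_m(1)}/b_m\to X_1^\gamma$ a.s. Hence $W<1$ if $X_1<1$ and $P_{0,1}(k)\ge1$. We can therefore choose $k$ large and $\delta>0$ small so that $\bE(e^{\theta A};W>1-\delta)<1$. Cut the sum in \eqref{perp} after each $l$ with $W_l\le1-\delta$. It is then bounded by $\sum_{i\ge0}(1-\delta)^iB_i$, where the $B_i$ are the i.i.d.\ sums of the $A_l$ between cuts. A geometric series shows that $\bE e^{\theta B_0}<\infty$. By Jensen's inequality, $\bE\exp(\theta\sum_i(1-\delta)^iB_i)\le(\bE e^{\theta B_0})^{1/\delta}$.
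\end{pf}

\begin{prop}\label{propsuff}
Suppose that {\rm(S)} and \eqref{L} hold, and that $\overline H=\limsup_nH_n/\lambda_n\in L^q$. Then $\cT_n/\lambda_n$ converges almost surely.
\end{prop}

\begin{pf}
By Lemma \ref{lmfreq} and regular variation, the Riemann sum argument of Lemma \ref{lmheight} gives $J_n(t)/\lambda_n\to I_t$ a.s. The upper limit of $(D_n-J_n(t))/\lambda_n$ decreases in $t$, and is at most $X_t^\gamma$ times a copy of $D^*$. So it tends to 0 a.s., and the convergence is uniform in $t$. As in Section \ref{secsuff}, it follows that a.s.\ $R_n^U/\lambda_n\to R^U$ for all finite $U$ simultaneously.

Fix $\eps>0$ and $g\ge1$. Apply \eqref{L} in each subtree $u$ to obtain a random $k_u$ with $\limsup_n\max_{j>k_u}G_n^{uj}/\lambda_n\le\eps$. Let $U$ be the finite set of words of length less than $g$ that are reached from the empty word by steps $u\mapsto uj$ with $j\le k_u$. The upper limit of the right-hand side of \eqref{trunc} is then at most
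\[\eps+\sup_{|u|=g}(F^u)^\gamma\,\overline H{}^u,\]
where $\overline H{}^u$ is the copy of $\overline H$ belonging to $u$. The supremum has $q$th moment at most $\sigma^g\,\bE\overline H{}^q$, so it tends to 0 a.s.\ as $g\to\infty$. Hence $\cT_n/\lambda_n$ is a.s.\ a Cauchy sequence.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thmAS}]
The height is GHP-continuous and $H\in L^q$. So (a) follows from Propositions \ref{propnec} and \ref{propsuff}. For (b), we assume (S) and verify the other hypotheses of Proposition \ref{propsuff}. Put
\[Y_j=\sup_{n\ge2}b_{N_n^j}/b_n,\qquad W(t)=\sup_{n\ge2}b_{N_n(t)}/b_n.\]
Each ratio in the definition of $Y_j$ is less than 1, and these ratios converge to $(F^j)^\gamma$. So $Y_j\le1$, with equality only if $F^j=1$. As in Lemma \ref{lmD}, we have $\bE W(1)<1$ and $\bE W(t)\le(\bE W(1))^{\lfloor t\rfloor}$.

Call $\theta>0$ admissible if
\[\bE e^{2\theta D^*}<\infty\qquad\mbox{and}\qquad\bE\big(e^{\theta D^*};\max\nolimits_jF^j=1\big)<1.\]
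All small $\theta$ are admissible. If $\nu$ is infinite, then $F^j\le X_{t_j-}<1$ for all $j$, and every $\theta$ is admissible. We claim that if $\theta$ is admissible and $\cE(\eps)<\infty$, then
\begin{equation}\label{mecke}
\bE\Big(e^{\theta D^*}\sum_je^{-2K\eps/Y_j}\Big)<\infty.
\end{equation}
Suppose that subtree $j$ comes from block $i$ of the atom $(t,\Gamma)$. Then $Y_j\le W(t-)$ and $Y_j\le K\rho_i(\Gamma)$, so
\[e^{-2K\eps/Y_j}\le e^{-K\eps/W(t-)}e^{-\eps/\rho_i(\Gamma)}\le C\,W(t-)\,e^{-\eps/\rho_i(\Gamma)}.\]
Adding an atom to $\Xi$ can only decrease the later values of $N_n$. It therefore increases each $D_n$ by at most 1, and $D^*$ by at most $1/b_2$. By Mecke's formula, the expectation in \eqref{mecke} is at most $C\,\cE(\eps)\int_0^\infty\bE(e^{\theta D^*}W(t))\,dt$. This is finite by the Cauchy--Schwarz inequality.

Let $H_1^*=0$ and $H_n^*=\max_{2\le m\le n}H_m/b_m$. We show by induction on $n$ that, for a suitable $z_0>0$,
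\begin{equation}\label{tail}
\bP(H_n^*>z)\le e^{-\theta(z-z_0)}\qquad\mbox{for all }z.
\end{equation}
Only $z\ge z_0$ needs proof. By \eqref{hrec}, $H_n^*\le D^*+\sup_jY_jH_{n-1}^{*j}$, where the $H_{n-1}^{*j}$ are copies of $H_{n-1}^*$ independent of $\Xi$. On $\{D^*\le z/2\}$ we have
\[(z-D^*)/Y_j\ge z-D^*+(1/Y_j-1)z_0/2.\]
Use the induction hypothesis and a union bound on this event, and Markov's inequality on its complement. This gives
\[\bP(H_n^*>z)\le e^{-\theta(z-z_0)}\left[e^{-\theta z_0}\bE e^{2\theta D^*}+\bE\Big(e^{\theta D^*}\sum_je^{-\theta(1/Y_j-1)z_0/2}\Big)\right].\]
By \eqref{mecke} and dominated convergence, the square bracket tends to $\bE(e^{\theta D^*};\max_jF^j=1)<1$ as $z_0\to\infty$. It does not depend on $n$ or $z$, so \eqref{tail} holds for $z_0$ large.

Thus $H^*=\sup_nH_n^*$ satisfies the same tail bound, and $\overline H\in L^q$. Finally, $G_n^j/b_n\le Y_jH^{*j}$, and for $\eta>0$,
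\[\sum_j\bP(Y_jH^{*j}>\eta\,|\,\Xi)\le e^{\theta z_0}\sum_je^{-\theta\eta/Y_j}.\]
Under either hypothesis of (b), we can choose an admissible $\theta$ and an $\eps$ with $\cE(\eps)<\infty$ such that $\theta\eta\ge2K\eps$. The sum is then a.s.\ finite by \eqref{mecke}, and the Borel--Cantelli lemma gives \eqref{L}.
\end{pf}

\section{Further problems and related work}\label{secfurther}

The sufficiency proofs use several ideas from earlier work. Spinal decompositions of fragmentation trees are studied in \cite{HPW}. For regenerative compositions, the limit $I_\infty$ of the rescaled number of parts is due to Gnedin, Pitman and Yor \cite{GPY}. The construction of continuum trees by gluing independent spines is developed by Pitman and Winkel \cite{PW09,PW15} and by Rembart and Winkel \cite{RW}. S\'enizergues \cite{Sen} derives almost sure limits from the convergence of components indexed by words, together with a uniform bound on the rest, and Section \ref{secsuff} follows this pattern. Uniform tail bounds for the heights of Markov branching trees appear in \cite{HM}. The end of the proof of Lemma \ref{lmD} is an estimate for perpetuities of the kind proved by Goldie and Gr\"ubel \cite{GG}.

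Two questions are not settled here. First, when the hypothesis on $\cE$ fails, our only exact criterion for almost sure convergence is the one in terms of heights. By Example \ref{exsharp}, an explicit criterion would have to be of a different type from (F), (S) and the condition $\cE<\infty$, since it could not be inherited by smaller measures with asymptotically the same rates. Our almost sure results also leave out the lattice cases without regular variation. Second, Theorem \ref{thmP} concerns limits that are continuum trees. It would be interesting to classify also the limits in probability that carry mass on the skeleton or have branches without mass.

\appendix

\section{Proof of Lemma \ref{lmreplace}}\label{appA}

Let $k$ be the least integer with $M_k(S)\ne M_k(S')$, and put $\pi=M_k(S)-M_k(S')$. The triples $(m_n/n,h_n/a_n,a_{m_n}/a_n)$ are bounded. Let $(y,h,r)$ be a limit point.

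Sample $k$ leaves. Condition on the set $B\subset[k]$ of samples that fall in the exchanged subtree, and on the positions of the other samples. The matrix entries outside $B\times B$ are then fixed, and they are the same for $T_n/a_n$ and $T_n'/a_n$. The entries in $B\times B$ are obtained by applying $z\mapsto(h_n+a_{m_n}z)/a_n$ to a matrix with law $M_{\#B}(S_n/a_{m_n})$ or $M_{\#B}(S_n'/a_{m_n})$, respectively. If $\#B<k$, these two laws have the same limit. The conditional expectations of a bounded Lipschitz function then differ by $o(1)$, uniformly in the conditioning. So only $B=[k]$ contributes in the limit, and
\[M_k(T)-M_k(T')=y^k\,(z\mapsto h+rz)_*\pi,\]
where the map acts on each entry.

If $y>0$, then $r>0$, since otherwise $S_n$ would collapse to an atom of mass $y$ in $T$. So in all cases the left-hand side has total variation $y^k\|\pi\|$. This determines $y$, and shows that $T\ne T'$ if $y>0$. The support of $\pi$ is compact. It has at least two points, because $\pi\ne0$ has total mass zero. If $y>0$, the support of the left-hand side is its image under $z\mapsto h+rz$. The diameter of this image determines $r$, and its position then determines $h$. All limit points therefore agree in the sense claimed.\hfill$\square$

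\section{Proof of Lemma \ref{lmnoatom}}\label{appB}

Sample $V_1$ and $V_2$ from the limit tree, and put $\eta=\Ht(V_1\wedge V_2)$ and $\zeta=\Ht(V_1)$. All probabilities below average over the tree as well. By the definition of a continuum tree, $\eta<\zeta$ a.s.\ and $\bP(\eta>0)>0$. Define $\eta_n$ and $\zeta_n$ in the same way in $\cT_n$.

For an integer $l\ge0$, the event $\{\eta_n>l\}$ says that both samples lie in the same subtree starting with an edge from height $l$ to height $l+1$. Given this event and the size $m$ of that subtree, the regenerative property shows that $(\eta_n-l)/(\zeta_n-l)$ is distributed as $\eta_m/\zeta_m$. Also $\bP(\eta_n>l,\,m\le K)\le K/n$ for every $K$. Let $l/a_n\to s$, where $s>0$ is not an atom of $\eta$. We obtain, for continuous $\phi$ on $[0,1]$,
\[\bE\left(\phi\Big(\frac{\eta-s}{\zeta-s}\Big);\eta>s\right)=\bP(\eta>s)\,\bE\phi(\eta/\zeta).\]

Let $s\downarrow0$. We find that $\eta/\zeta$ has the same law as it has given $\eta>0$. Hence $\bP(\eta=0)=0$. Next let $s\uparrow t$, where $t>0$ and $\bP(\eta\ge t)>0$. We find that, given $\eta\ge t$, the ratio $(\eta-t)/(\zeta-t)$ has the law of $\eta/\zeta$, which has no atom at 0. Hence $\bP(\eta=t)=0$. So the law of $\eta$ has no atoms.

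A fixed continuum tree has only countably many branch points, so in such a tree the law of $\eta$ is purely atomic. Consequently the law of the limit tree has no atoms, and two independent copies differ a.s.\hfill$\square$

\end{document}
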